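\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\prism}{\operatorname{prism}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\norm}[1]{{\left\lVert #1\right\rVert}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
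\numberwithin{equation}{section}

\begin{document}

\title[Higher Kazhdan property and matrix coefficients]{Higher Kazhdan property from the decay of matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Sauer proved that a simple Lie group and its lattices have no cohomology below the real rank with coefficients in unitary representations without invariant vectors. We give a short proof. Beyond the basic geometry of symmetric spaces, it uses only the exponential decay of spherical matrix coefficients. A single chain map, which pushes simplices far away at polynomial cost, yields both the vanishing for the Lie group and the passage to non-uniform lattices.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Delorme and Guichardet, the property~T that Kazhdan discovered in 1967 is a cohomological condition: a group has it exactly when its first cohomology vanishes for all unitary coefficients. For a simple Lie group and its lattices, rank two is enough for this. Larger rank forces vanishing in more degrees, as Garland~\cite{Garland} first found over $p$-adic fields. Over the reals the appropriate notion is the following one from~\cite{BS}.

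\begin{definition}
We say that a locally compact second countable group $G$ has \emph{property $(T_n)$} if $H^j_c(G,V)=0$ whenever $1\le j\le n$ and $V$ is a unitary $G$-representation with $V^G=0$.
\end{definition}

The purpose of this paper is to give a short proof of the main theorem of Bader and Sauer~\cite[Theorem~A]{BS}.

\begin{mthm}[Bader--Sauer]\label{thm:main}
Let $G$ be a connected almost simple Lie group with finite center, and let $d$ be its real rank. Then property $(T_{d-1})$ holds for $G$ and for every lattice in $G$. In particular, property $(T_{n-2})$ holds for $\SL_n(\bbR)$ and its lattices.
\end{mthm}

The original proof has two halves. For $G$, it starts from the vanishing theorems for irreducible representations~\cite{Zuckerman,BW,VZ} and reaches arbitrary representations through direct integrals, cocompact lattices and ultrapowers. For a non-uniform lattice, it combines polynomial cohomology with the theorem of Leuzinger--Young on filling functions~\cite{LY}, the theorem of Lubotzky--Mozes--Raghunathan~\cite{LMR} and reduction theory. The recent extension to $L^p$-coefficients~\cite{BBBS} treats $G$ by an induction over Levi subgroups, based on measurable homological algebra, and keeps the method of~\cite{BS} for the passage to lattices.

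We use none of these results, nor the arithmeticity of lattices. Apart from textbook facts, we quote one theorem: the exponential decay of spherical matrix coefficients (Theorem~\ref{thm:decay}). This is a quantitative form of the ordinary property~T.

The idea is as follows. The building at infinity of the symmetric space is $(d-2)$-connected. So we can assign directions at infinity coherently to all simplices of dimension less than $d$, and push the simplices a distance $T$ in these directions. This gives an equivariant chain map $S$, homotopic to the identity, that replaces a simplex of bounded size by $O(T^d)$ simplices of bounded size, all at a distance proportional to $T$ from it. Exponential decay beats this polynomial count, and we exploit that twice.

\begin{enumerate}
\item After averaging, $S$ halves the norm of every square-integrable cochain. A geometric series then provides a primitive for every square-integrable cocycle. This settles the case of $G$.
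\item After a random perturbation, $S$ moves a chain of size $R$ to within distance $O(\log R)$ of a given lattice $\Gamma$. So a cycle of size $R$ in $\Gamma$ can be filled with simplices of diameter $O(\log R)$. Treating these simplices in the same way, and so on, we get fillings of polynomial size by simplices of bounded diameter. It follows that every cohomology class of $\Gamma$ below the rank has a square-integrable representative, to which the first step applies.
\end{enumerate}

\subsection{Relation to earlier work}
The closest earlier work is that of Leuzinger and Young~\cite{LY}. The idea of coning towards random chambers at infinity to obtain fillings at logarithmic distance from a lattice is theirs, and so is the use of mixing for this purpose, following Kleinbock--Margulis~\cite{KM}. Lemma~\ref{lem:log} and Proposition~\ref{prop:poly} are coarse versions of their results, which we prove from scratch. They return to the lattice by a retraction from reduction theory and then bootstrap to sharp exponents. We need only polynomial bounds. This allows us to perturb vertices instead of tracking the distribution of random flats, and to replace the retraction by a recursion. The other new point is that the same chain map also proves the vanishing of cohomology.

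The plan of making a cocycle of the lattice polynomial in order to induce it is due to Bader and Sauer~\cite{BS}, who extend an argument of Shalom in degree one~\cite{Shalom}. The connectivity of buildings and related complexes is used for vanishing theorems in~\cite{Monod,BBBS}, there through induction on subgroups. We do not reprove the further results of~\cite{BS}, which concern vanishing beyond the rank, semisimple groups and adelic groups.

\subsection{Structure of the paper}
After fixing notation in \S\ref{sec:setup}, we construct the chain map $S$ in \S\ref{sec:push}. The two steps above occupy \S\ref{sec:L2} and \S\ref{sec:fill}, which are independent of each other. They are combined in \S\ref{sec:proof}.

\section{Notation and setup}\label{sec:setup}

Theorem~\ref{thm:main} is vacuous for $d\le1$. From now on $G$ is as in the theorem, $d\ge2$, and $\Gamma<G$ is a lattice. A continuous cocycle takes its values in a separable subrepresentation, so we may assume that all Hilbert spaces are separable. The letter $C$ denotes positive constants that may change from line to line. Unless stated otherwise, they depend only on $G$ and $\Gamma$, and $C_r$ may depend in addition on~$r$.

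\subsection{The symmetric space}
Let $K<G$ be a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition, and $X=G/K$ the symmetric space with base point $o$. Since $X$ is non-positively curved, the distance between two geodesics is a convex function of time. We pull back the metric of $X$ to a left-invariant pseudo-metric $\dist$ on $G$ and set $|g|=\dist(1,g)$. A subset of $G$ is \emph{convex} if it is the preimage of a convex subset of $X$. The balls $B_R=\{g: |g|\le R\}$ are compact, convex, symmetric and bi-$K$-invariant, and their Haar measure grows at most exponentially. Let $\beta$ be the normalized Haar measure on $B_1$.

The \emph{depth} of $g\in G$ is $\ell(g)=\dist(g,\Gamma)$. The closed set $\{g: |g|=\ell(g)\}$ meets every coset $\Gamma g$ in a non-empty finite set, so it contains a Borel transversal through~$1$. This gives a $\Gamma$-equivariant Borel retraction
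\[ q\colon G\to\Gamma \quad\text{with}\quad \dist(g,q(g))=\ell(g). \]

Let $m$ be the invariant probability measure on $\Gamma\bs G$. If $u$ is random with law $\beta$, then $\Gamma gu$ has a right $K$-invariant density $\varphi_g$ with respect to $m$, and $\varphi_g(\Gamma x)$ is a constant multiple of $\#(\Gamma x\cap gB_1)$. To bound this number we may assume that $|g|=\ell(g)$, and then it is at most $\#(\Gamma\cap B_{2\ell(g)+2})$. Hence there is $\omega>0$ with
\begin{equation}\label{eq:density}
\norm{\varphi_g}_\infty\le Ce^{\omega\ell(g)}\qquad\text{for all } g\in G.
\end{equation}

\subsection{Chains}
A \emph{$k$-simplex} in a set $Y$ is an element of $Y^{k+1}$, where $k\ge-1$. The free abelian groups $C_k(Y)$ on the $k$-simplices form a chain complex with the usual boundary $\partial$. It has $C_{-1}(Y)=\bbZ$ and is acyclic for $Y\neq\emptyset$. The \emph{mass} of a chain is the sum of the absolute values of its coefficients. A map of sets induces a chain map, denoted by the same letter. For two maps $\phi,\psi\colon Y\to Y'$, the operator
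\[ \prism_{\phi,\psi}(y_0,\dots,y_k)=\sum_{i=0}^k(-1)^i(\phi y_0,\dots,\phi y_i,\psi y_i,\dots,\psi y_k) \]
satisfies $\partial\prism_{\phi,\psi}+\prism_{\phi,\psi}\partial=\psi-\phi$.

The \emph{width} of a chain in $G$ is the largest diameter of one of its simplices. An \emph{$(r,R)$-chain} is a chain of width at most $r$ and mass at most $R$ whose vertices lie in~$B_R$. A simplex is \emph{based} if its first vertex is $1$. An equivariant homomorphism on $C_k(G)$ or $C_k(\Gamma)$, $k\ge0$, can be prescribed freely on based simplices, and we always define it in this way. Note that $\Gamma$ has only finitely many based $k$-simplices of diameter at most~$R$.

A homomorphism between chain groups is \emph{Borel} if, on each piece of a countable Borel partition of the set of simplices, it has the form $\sigma\mapsto\sum_{i=1}^l n_i\tau_i(\sigma)$ with fixed integers $n_i$ and Borel maps $\tau_i$. Sums and compositions of Borel homomorphisms are Borel.

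\subsection{Two estimates}
For a simplex $\sigma=(g_0,\dots,g_k)$ in $G$ we write $\sigma\bfu=(g_0u_0,\dots,g_ku_k)$, where the $u_i$ are independent random elements with law $\beta$. Expectation is denoted by $\bbE$. The following lemma compares this perturbation of $\sigma$ with a random translate of a fixed simplex.

\begin{lemma}\label{lem:perturb}
Let $\sigma=(g_0,\dots,g_k)$ have diameter at most $r$, where $k\le d$. Then for every Borel function $F\colon G^{k+1}\to[0,\infty)$,
\[ \bbE\,F(\sigma\bfu)\le C_r\sup_\eta\int F(g_0u\eta)\,d\beta(u), \]
where $\eta$ ranges over the based $k$-simplices of diameter at most $r+2$. This remains true if equal vertices of $\sigma$ receive the same $u_i$ and distinct vertices receive independent ones.
\end{lemma}

\begin{proof}
Write $\sigma\bfu=g_0u_0\eta$. Then $\eta$ is based and has diameter at most $r+2$. Given $u_0$, its vertices $(g_0u_0)^{-1}g_iu_i$, $i\ge1$, are independent, and each has density at most $\vol(B_1)^{-1}$ with respect to Haar measure. So the left side is at most
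\[ \vol(B_1)^{-k}\iint F(g_0u\eta)\,d\beta(u)\,d\eta, \]
where $\eta$ runs through the based simplices of diameter at most $r+2$. They form a set of measure at most $\vol(B_{r+2})^k$. For the last sentence, apply this to the tuple of distinct vertices of~$\sigma$.
\end{proof}

The second estimate is the result that we quote. It goes back to Cowling~\cite{Cowling} and Howe~\cite{Howe}; see~\cite[Theorem~1.1]{Oh} for explicit constants.

\begin{theorem}\label{thm:decay}
There are $C,\epsilon>0$ such that
\[ |\langle\pi(g)v,w\rangle|\le Ce^{-\epsilon|g|}\norm{v}\norm{w} \]
for every unitary representation $\pi$ of $G$ without non-zero invariant vectors, all $K$-invariant vectors $v,w$ and all $g\in G$.
\end{theorem}

It does not matter here whether $G$ is linear. Indeed, $K$ contains the center, so $v$ and $w$ lie in a subrepresentation that factors through the adjoint group.

\section{Pushing chains towards the building}\label{sec:push}

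This section is purely geometric. We record two ways of filling cycles, one in the symmetric space and one in its building at infinity, and combine them in Proposition~\ref{prop:push}.

\subsection{Cones and subdivision}

\begin{lemma}\label{lem:cone}
For integers $n\ge1$ and $k\ge0$ there is a Borel homomorphism $\cone_n\colon C_k(G)\to C_{k+1}(G)$ with the following property. If $z$ is a cycle of width at most $r$ with vertices in $B_n$, then $\cone_nz$ has boundary $z$, width at most $r+1$ and mass at most $(k+2)n\mass(z)$. Its vertices lie in the convex hull of $1$ and the vertices of~$z$.
\end{lemma}

\begin{proof}
For $g\in\exp(Z)K$ with $Z\in\mathfrak p$, set $\phi_i(g)=\exp(iZ/n)$ for $0\le i<n$, and $\phi_n(g)=g$. The maps $\phi_i$ do not increase distances, and $\dist(\phi_ig,\phi_{i+1}g)\le1$ for $g\in B_n$. Take
\[ \cone_nz=(1,\phi_0z)+\sum_{i=0}^{n-1}\prism_{\phi_i,\phi_{i+1}}z, \]
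where $(1,\cdot)$ prepends the vertex $1$ to each simplex. For a cycle $z$, the first term has boundary $\phi_0z$ and the sum has boundary $z-\phi_0z$. The bounds are immediate.
\end{proof}

We define an equivariant Borel chain map $\sd\colon C_*(G)\to C_*(G)$, the \emph{subdivision}. It is the identity in degrees $-1$ and $0$. For a based simplex $\sigma$ of positive dimension, set $\sd\sigma=\cone_n(\sd\partial\sigma)$ with $n=\lfloor\diam\sigma\rfloor+1$. By induction on $k\le d$, the subdivision of a $k$-simplex $\sigma$ has its vertices in the convex hull of $\sigma$, has width at most $k$, and has mass at most $C(1+\diam\sigma)^k$.

\subsection{A bounded contraction of the building}
The geodesic rays $t\mapsto\exp(tZ)o$ identify the boundary at infinity of $X$ with the unit sphere of $\mathfrak p$. This boundary carries the structure of a spherical building $\Delta$ on which $G$ acts. Its \emph{chambers}, or maximal simplices, have $d$ vertices each. Let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace. Its unit sphere $\Sigma$, triangulated by the kernels of the restricted roots, is a subcomplex of $\Delta$. Choose positive roots. The stabilizer of the positive chamber is the minimal parabolic subgroup $P=LN$, where $L$ is the centralizer of $\mathfrak a$ and $N=\exp\bigoplus_{\alpha>0}\mathfrak g_\alpha$. We need three standard facts (see~\cite{AB,Eberlein}):
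\begin{itemize}
\item $K$ acts transitively on the chambers;
\item every simplex of $\Delta$ is a $P$-translate of a simplex of $\Sigma$, and no two distinct points of $\Sigma$ lie in the same $P$-orbit (the Bruhat decomposition);
\item the stabilizer in $P$ of $Z\in\Sigma$ is $L\cdot\exp\bigoplus_{\alpha>0,\ \alpha(Z)\ge0}\mathfrak g_\alpha$.
\end{itemize}
Let $\calV$ be the set of vertices of $\Delta$. It is a finite union of compact homogeneous spaces of $G$. Let $C_*(\Delta)\subset C_*(\calV)$ be spanned by the tuples that lie in a common chamber. The next lemma is a form of the Solomon--Tits theorem. It is the source of the restriction on the degree in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:building}
There are Borel homomorphisms $\kappa\colon C_k(\Delta)\to C_{k+1}(\Delta)$, $-1\le k\le d-2$, with $\partial\kappa+\kappa\partial=\id$ and $\mass(\kappa b)\le C\mass(b)$ for all chains~$b$.
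\end{lemma}

\begin{proof}
Let $\tau$ be a tuple, possibly empty, of at most $d-1$ vertices of a chamber of $\Sigma$. Let $\Phi_\tau$ be the set of positive roots that are non-negative on $\tau$, and consider the subcomplex
\[ \Sigma_\tau=\{Z\in\Sigma:\alpha(Z)\ge0\text{ for all }\alpha\in\Phi_\tau\}. \]
It contains $\tau$, the positive chamber, and $\Sigma_{\tau'}$ for every face $\tau'$ of $\tau$. By the third fact above, the stabilizer of $\tau$ in $P$ fixes $\Sigma_\tau$ pointwise. Since $\tau$ has fewer than $d$ vertices, some root vanishes on it, so $\Phi_\tau\ne\emptyset$. Let $Z_0$ be an interior point of the positive chamber. For $Z\in\Sigma_\tau$ and $0<t\le1$, the roots in $\Phi_\tau$ are positive on $(1-t)Z+tZ_0$. So this vector is non-zero, and normalizing it contracts $\Sigma_\tau$ to $Z_0$.

By induction on the dimension we can therefore choose a chain $\kappa\tau$ in $\Sigma_\tau$ whose boundary is the cycle $\tau-\kappa\partial\tau$. The formula $\kappa(p\tau)=p\kappa\tau$, $p\in P$, extends $\kappa$ to $\Delta$. It is well defined by the Bruhat decomposition and because the stabilizer of $\tau$ fixes $\kappa\tau$. The identity $\partial\kappa+\kappa\partial=\id$ follows by equivariance. There are only finitely many $\tau$, which gives the bound on the mass. Each orbit $P\tau$ is a continuous injective image of the $\sigma$-compact space $P/\operatorname{Stab}_P(\tau)$, so $\kappa$ is Borel.
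\end{proof}

\subsection{The chain map}

\begin{prop}\label{prop:push}
There are constants $C>0$ and $0<\mu\le1$ with the following property. For every $T\ge1$ there are $G$-equivariant Borel homomorphisms
\[ S\colon C_k(G)\to C_k(G),\qquad H\colon C_k(G)\to C_{k+1}(G),\qquad -1\le k\le d-1, \]
with $\partial S=S\partial$ and $\partial H+H\partial=\id-S$, such that for every based simplex $\sigma$ of diameter at most $r$:
\begin{enumerate}
\item[(a)] $S\sigma$ is a $(d,C(T+r)^d)$-chain and $H\sigma$ is an $(r+d,C(T+r)^d)$-chain;
\item[(b)] every vertex $y$ of $S\sigma$ satisfies $|y|\ge\mu T-r$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choosing directions.} Call a chain in $G\times\calV$ \emph{admissible} if the $\calV$-coordinates of each of its simplices lie in a common chamber. Set $\pr(g,\xi)=\xi$ and $\iota(\xi)=(1,\xi)$. An admissible cycle $z$ of dimension at most $d-2$ is the boundary of the admissible chain
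\begin{equation}\label{eq:admissible}
\prism_{\iota\pr,\id}z+\iota\kappa\pr z.
\end{equation}
We define an equivariant Borel chain map $f\colon C_k(G)\to C_k(G\times\calV)$ for $k\le d-1$. It is the identity in degree $-1$, and for a based simplex $\sigma$ we let $f\sigma$ be the chain~\eqref{eq:admissible} with $z=f\partial\sigma$. By induction, $f\sigma$ is admissible, its mass is at most $C$, and the $G$-coordinates of its vertices are vertices of~$\sigma$.

\emph{Pushing.} Define $e_T\colon G\times\calV\to G$ by $e_T(g,\xi)=g\exp(TZ)$, where $Z\in\mathfrak p$ is the unit vector pointing to $g^{-1}\xi$. This map is equivariant, and $e_T(g,\xi)o$ is the point at time $T$ on the ray from $go$ to $\xi$. Set
\[ S=\sd\circ\,e_T\circ f. \]
Let $\sigma$ be a based $k$-simplex of diameter at most $r$. The chain $e_Tf\sigma$ has mass at most $C$, and its vertices lie within distance $T$ of those of $\sigma$. So $S\sigma$ has width at most $k$ and mass at most $C(T+r)^k$. Its vertices lie in the convex hull $U(\sigma)$ of the closed $T$-neighborhood of the vertices of $\sigma$, and $U(\sigma)\subset B_{T+r}$.

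To prove (b), let $\Theta\subset\mathfrak a$ be the Euclidean simplex spanned by the vertices of the positive chamber. These are linearly independent unit vectors, so the distance $\mu$ from $0$ to $\Theta$ is positive. Let $((g_i,\xi_i))_i$ be a simplex of $f\sigma$. As the $\xi_i$ lie in one chamber, the points $e_T(1,\xi_i)o$ lie in a single $K$-translate of $\exp(T\Theta)o$. This is a convex set at distance $\mu T$ from $o$. The distance between asymptotic rays does not increase, so $\dist(e_T(g_i,\xi_i),e_T(1,\xi_i))\le|g_i|\le r$. Thus all points $e_T(g_i,\xi_i)o$ lie in the closed $r$-neighborhood of that convex set. This neighborhood is again convex, so it also contains the images in $X$ of the vertices created by $\sd$. This proves~(b).

\emph{The homotopy.} Set $H=0$ in degree $-1$. For a based $k$-simplex $\sigma$, the chain $\sigma-S\sigma-H\partial\sigma$ is a cycle by induction, and we set
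\[ H\sigma=\cone_n(\sigma-S\sigma-H\partial\sigma),\qquad n=\lceil T+\diam\sigma\rceil. \]
By Lemma~\ref{lem:cone} and induction on $k$, the chain $H\sigma$ has its vertices in $U(\sigma)\subset B_n$, has the required boundary, has width at most $r+k+1$, and has mass at most $C(T+r)^{k+1}$.
\end{proof}

\section{Square-integrable cocycles}\label{sec:L2}

In this section we show that square-integrable cocycles in degrees below the rank are coboundaries. We treat the Lie group and the lattice at once. So let $\Lambda$ be either $G$ or $\Gamma$, and let $V$ be a unitary $\Lambda$-representation with $V^\Lambda=0$. For $\Lambda=G$ the space $\Lambda\bs G$ is a point, $m$ is the point mass, and $\varphi_g=1$.

\subsection{Cochains and averaging}
Let $W$ be the induced representation. It consists of the classes of $\Lambda$-equivariant Borel maps $w\colon G\to V$ with $\int_{\Lambda\bs G}\norm{w(x)}^2dm(x)<\infty$, and $G$ acts by $(\pi(g)w)(x)=w(xg)$. We have $W^G\cong V^\Lambda=0$.

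By a \emph{cochain} of degree $k$ we mean a $\Lambda$-equivariant Borel map $c\colon G^{k+1}\to V$ that is bounded on compact sets. We extend it linearly to chains and write $\delta c=c\circ\partial$. For a chain $b$, let $c_b$ be the function $x\mapsto c(xb)$. We call $c$ \emph{square-integrable} if
\[ \norm{c}_r=\sup_{\diam\sigma\le r}\norm{c_\sigma}_W<\infty\qquad\text{for all }r. \]
Then $c_{g\sigma}=\pi(g)c_\sigma$, so it suffices to take the supremum over based simplices.

We will use the averaging operators
\begin{align*}
Mc(\sigma)&=\bbE\,c(\sigma\bfu),\\
Dc(g_0,\dots,g_k)&=\sum_{i=0}^k(-1)^i\,\bbE\,c(g_0,\dots,g_i,g_iu_i,\dots,g_ku_k).
\end{align*}
The cochain $Mc$ is always continuous, and $Dc$ is continuous if $c$ is. Averaging the prism formula, we get
\[ M\delta=\delta M\qquad\text{and}\qquad M-\id=\delta D+D\delta. \]
In degrees less than $d$, Minkowski's inequality and Proposition~\ref{prop:push}(a) give
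\begin{equation}\label{eq:bounds}
\begin{aligned}
\norm{Mc}_r&\le\norm{c}_{r+2}, &\qquad \norm{c\circ S}_r&\le C(T+r)^d\norm{c}_d,\\
\norm{Dc}_r&\le d\norm{c}_{r+2}, & \norm{c\circ H}_r&\le C(T+r)^d\norm{c}_{r+d}.
\end{aligned}
\end{equation}
If $\sigma$ has first vertex $g$ and diameter at most $r$, then Lemma~\ref{lem:perturb} yields the pointwise bound
\begin{equation}\label{eq:pointwise}
\norm{Mc(\sigma)}\le C_r\sup_\eta\int_{\Lambda\bs G}\norm{c_\eta(x)}\varphi_g(x)\,dm(x)\le C_r\norm{\varphi_g}_\infty\norm{c}_{r+2}.
\end{equation}

\subsection{A contracting operator}
We first extend Theorem~\ref{thm:decay}, on average, to arbitrary vectors. The passage to a tensor power is a familiar device; see for instance~\cite{Nevo}.

\begin{lemma}\label{lem:mean}
For all $v,w\in W$ and $y\in G$,
\[ \iint|\langle\pi(uyu')v,w\rangle|\,d\beta(u)\,d\beta(u')\le Ce^{-\epsilon|y|/2}\norm{v}\norm{w}. \]
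\end{lemma}

\begin{proof}
The representation $\Pi=\pi\otimes\bar\pi$ has no non-zero invariant vectors. Otherwise $\pi$ would commute with a non-zero Hilbert--Schmidt operator and so have a non-zero finite-dimensional subrepresentation, on which the non-compact simple group $G$ would act trivially. The operator $\Pi(\beta)=\int\Pi(u)\,d\beta(u)$ is a self-adjoint contraction whose image consists of $K$-invariant vectors. By the Cauchy--Schwarz inequality, the square of the left side is at most
\[ \iint|\langle\pi(uyu')v,w\rangle|^2d\beta(u)\,d\beta(u')=\bigl\langle\Pi(y)\Pi(\beta)(v\otimes\bar v),\Pi(\beta)(w\otimes\bar w)\bigr\rangle. \]
Now apply Theorem~\ref{thm:decay} to $\Pi$.
\end{proof}

For a cochain $c$ of degree less than $d$ we define
\[ Qc=M\bigl((Mc)\circ S\bigr). \]

\begin{lemma}\label{lem:contract}
If $T$ is large enough, then $\norm{Qc}_{d+2}\le\frac12\norm{c}_{d+2}$ for every square-integrable cochain $c$ of degree less than $d$.
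\end{lemma}

\begin{proof}
Fix a unit vector $w\in W$. Let $\tau$ be a simplex of diameter at most $d$ with first vertex $y$. We apply Lemma~\ref{lem:perturb} to $\tau$ and the function $F(\zeta)=\int|\langle\pi(u)c_\zeta,w\rangle|\,d\beta(u)$, and then use Lemma~\ref{lem:mean}. With $\eta$ ranging over based simplices of diameter at most $d+2$, this gives
\begin{equation}\label{eq:far}
\begin{aligned}
\int|\langle\pi(u)(Mc)_\tau,w\rangle|\,d\beta(u)
&\le C\sup_\eta\iint|\langle\pi(uyu')c_\eta,w\rangle|\,d\beta(u)\,d\beta(u')\\
&\le Ce^{-\epsilon|y|/2}\norm{c}_{d+2}.
\end{aligned}
\end{equation}
Now let $\sigma$ be based and of diameter at most $d+2$. By Lemma~\ref{lem:perturb} again,
\[ |\langle(Qc)_\sigma,w\rangle|\le\bbE\,|\langle(Mc)_{S(\sigma\bfu)},w\rangle|\le C\sup_\eta\int|\langle\pi(u)(Mc)_{S\eta},w\rangle|\,d\beta(u), \]
where $\eta$ now ranges over based simplices of diameter at most $d+4$. By Proposition~\ref{prop:push}, the chain $S\eta$ has mass at most $CT^d$, and~\eqref{eq:far} applies to each of its simplices with $|y|\ge\mu T-d-4$. Therefore
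\[ \norm{Qc}_{d+2}\le CT^de^{-\epsilon\mu T/2}\norm{c}_{d+2}, \]
where $C$ does not depend on $T$.
\end{proof}

\begin{theorem}\label{thm:L2}
Let $1\le j\le d-1$. Every square-integrable cocycle $c$ of degree $j$ is the coboundary of a cochain. If $c$ is continuous, then this cochain can be chosen continuous.
\end{theorem}

\begin{proof}
Fix $T$ as in Lemma~\ref{lem:contract}. For a cocycle $a$ of degree $j$ we have $a-Ma=-\delta Da$ and $a-a\circ S=\delta(a\circ H)$. Applying these identities to the three factors of $Q$ in turn, we see that $Qa$ is a cocycle and that
\[ a-Qa=\delta Ja,\qquad\text{where}\quad Ja=-Da+(Ma)\circ H-D\bigl((Ma)\circ S\bigr). \]
By~\eqref{eq:bounds}, $\norm{Qa}_r\le C_r\norm{a}_{d+2}$ and $\norm{Ja}_r\le C_r\norm{a}_{r+d+2}$ for all $r$.

Set $c_n=Q^nc$. Lemma~\ref{lem:contract} gives $\norm{c_n}_{d+2}\le2^{-n}\norm{c}_{d+2}$. Hence, for every fixed $r$, both $\norm{c_n}_r$ and $\norm{Jc_n}_r$ are $O(2^{-n})$. By~\eqref{eq:pointwise} and~\eqref{eq:density}, the continuous cochains $Mc_n$ and $MJc_n$ are $O(2^{-n})$ uniformly on compact sets. So $b=\sum_{n\ge0}MJc_n$ is a continuous cochain, and
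\[ \delta b=\sum_{n\ge0}(Mc_n-Mc_{n+1})=Mc. \]
Thus $c=\delta(b-Dc)$.
\end{proof}

\section{Polynomial fillings in lattices}\label{sec:fill}

A cocycle of a non-uniform lattice may grow too fast to be square-integrable. In this section we construct a chain map that removes this problem in degrees below the rank. We first show that a random translate of a distant point is rarely deep. We then fill cycles by simplices of logarithmic diameter, and finally by simplices of bounded diameter.

\subsection{Returning from the cusps}
The following estimates are standard consequences of exponential mixing; compare~\cite{KM} and~\cite[\S3]{LY}. Let $\Omega_t=\{\Gamma x:\ell(x)>t\}\subset\Gamma\bs G$.

\begin{lemma}\label{lem:cusp}
For all $t\ge1$ we have $m(\Omega_t)\le Ce^{-2\epsilon t}$. Moreover, there is $A>0$ such that
\[ \beta\{u:\ell(guy)>t\}\le Ce^{-\epsilon t}\qquad\text{whenever } |y|\ge A\ell(g). \]
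\end{lemma}

\begin{proof}
For any $g$ and $y$, the probability $p=\beta\{u:\ell(guy)>t\}$ equals the matrix coefficient $\int 1_{\Omega_t}(xy)\varphi_g(x)\,dm(x)$. Both $1_{\Omega_t}$ and $\varphi_g$ are $K$-invariant. Apply Theorem~\ref{thm:decay} to the orthogonal complement of the constants in $L^2(\Gamma\bs G)$. Together with~\eqref{eq:density}, this gives
\[ |p-m(\Omega_t)|\le Ce^{\omega\ell(g)-\epsilon|y|}\,m(\Omega_t)^{1/2}. \]
If $g=1$ and $|y|=t-1$, then $p=0$, and we obtain $m(\Omega_t)^{1/2}\le Ce^{-\epsilon t}$. The second claim follows with $A=\omega/\epsilon$.
\end{proof}

\subsection{Fillings of logarithmic width}

\begin{lemma}\label{lem:log}
Let $1\le k\le d-1$ and $r\ge0$. There is a constant $C$, depending on $r$, such that for all $R\ge2$ every $(r,R)$-cycle $z\in C_{k-1}(\Gamma)$ is the boundary of a $(C\log R,R^C)$-chain in $C_k(\Gamma)$.
\end{lemma}

\begin{proof}
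In this proof all constants may depend on $r$. By Lemma~\ref{lem:cone}, $z=\partial b_0$ for a chain $b_0\in C_k(G)$ of width at most $r+1$ and mass at most $CR^2$ with vertices in $B_R$. Take $S$ and $H$ from Proposition~\ref{prop:push} with
\[ T=(AR+r+3)/\mu. \]
For each vertex $x$ of $b_0$ choose $u_x$ at random with law $\beta$, independently, and set $\theta(x)=xu_x$. Consider the random chain
\[ b_1=S\theta b_0+H\theta z-\prism_{\id,\theta}z. \]
Its boundary is $S\theta z+(\theta z-S\theta z)-(\theta z-z)=z$. By Proposition~\ref{prop:push}(a), it is always an $(r+d+2,R^C)$-chain.

Let $t\ge1$, and call a vertex \emph{deep} if its depth exceeds $t$. The vertices of $\prism_{\id,\theta}z$ have depth at most $1$, so they are not deep.

Let $\sigma$ be a simplex of $b_0$ with first vertex $g$. Then $\ell(g)\le R$. If $\eta$ is based and of diameter at most $r+3$, then the vertices of $S(gu\eta)$ are the points $guy$, where $y$ is one of the at most $R^C$ vertices of $S\eta$. By Proposition~\ref{prop:push}(b), each of these satisfies $|y|\ge AR\ge A\ell(g)$. So by Lemma~\ref{lem:cusp},
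\[ \beta\{u: S(gu\eta)\text{ has a deep vertex}\}\le R^Ce^{-\epsilon t}. \]
By Lemma~\ref{lem:perturb}, the probability that $S\theta\sigma$ has a deep vertex is at most $R^Ce^{-\epsilon t}$, with a larger $C$. The same argument applies to $H\theta\sigma$ for a simplex $\sigma$ of $z$. In that case $\ell(g)=0$, so the condition $|y|\ge A\ell(g)$ holds automatically.

Summing over the simplices of $b_0$ and $z$, we find that $b_1$ has a deep vertex with probability at most $R^Ce^{-\epsilon t}$. This is less than $1$ when $t$ is a sufficiently large constant multiple of $\log R$. Fix such a $t$, and a $\theta$ for which no vertex is deep. The retraction $q$ moves each vertex of $b_1$ by at most $t$ and fixes $z$. Hence $qb_1\in C_k(\Gamma)$ has boundary $z$ and is an $(r+d+2+2t,R^C+t)$-chain.
\end{proof}

\subsection{Fillings of bounded width}
Let $\rho$ be an equivariant chain map from $C_*(\Gamma)$ to itself that is defined in degrees at most $k$ and is the identity in degree $-1$. Since $C_*(\Gamma)$ is acyclic, we can fill the cycles $\sigma-\rho\sigma-h\partial\sigma$ inductively, for based $\sigma$, to obtain an equivariant homotopy $h$ with
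\begin{equation}\label{eq:h}
\partial h+h\partial=\id-\rho\qquad\text{in degrees at most }k.
\end{equation}

\begin{prop}\label{prop:poly}
There are constants $r$ and $C$ and an equivariant chain map $\rho\colon C_k(\Gamma)\to C_k(\Gamma)$, $k\le d-1$, equal to the identity in degrees $-1$ and $0$, with the following property. If $R\ge2$ and $\sigma$ is a based simplex of diameter at most $R$, then $\rho\sigma$ is an $(r,R^C)$-chain.
\end{prop}

\begin{proof}
Let $1\le k\le d-1$. Suppose that $\rho$ has been constructed, with constants $r$ and $C$, in degrees less than $k$, and choose $h$ as in~\eqref{eq:h} in these degrees. The constants $C_1,C_2,C_3$ below depend on these data.

Let $\sigma$ be a based $k$-simplex of diameter $R\ge2$, and put $z=\rho\partial\sigma$. This is a cycle of width at most $r$ whose mass and distance from $1$ are bounded by a fixed power of $R$. By Lemma~\ref{lem:log},
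\[ z=\partial b\quad\text{for a $(C_1\log R,R^{C_1})$-chain } b\in C_k(\Gamma). \]
The simplices of $z$ are translates of finitely many based simplices, independently of $\sigma$. Hence $hz$ is an $(r',R^{C_2})$-chain for some constant $r'\ge r$.

Fix $R_0\ge2$ such that $C_1\log R\le\sqrt R$ for all $R\ge R_0$. For the finitely many based $k$-simplices $\sigma$ of diameter at most $R_0$, let $\rho\sigma$ be any filling of $\rho\partial\sigma$. Enlarge $r'$ so that these fillings have width at most $r'$. For the other $\sigma$ we use induction on the diameter and set
\[ \rho\sigma=\rho b+hz. \]
This makes sense because the simplices of $b$ have diameter at most $\sqrt R<R$. We have $\partial\rho\sigma=\rho z+(z-\rho z)=\rho\partial\sigma$, so $\rho$ is a chain map. By induction, every $\rho\sigma$ has width at most $r'$.

Let $F(R)\ge1$ be minimal such that $\rho\sigma$ is an $(r',F(R))$-chain for all based $k$-simplices of diameter at most $R$. The function $F$ is finite and non-decreasing. In the recursion, $\rho b$ has mass at most $R^{C_1}F(\sqrt R)$, and its vertices lie within distance $R^{C_1}+F(\sqrt R)$ of $1$. Hence
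\[ F(R)\le\max\bigl\{F(R_0),\,R^{C_3}F(\sqrt R)\bigr\}\qquad\text{for }R>R_0. \]
By induction on the number of square roots needed to get below $R_0$, this implies $F(R)\le F(R_0)R^{2C_3}$ for all $R\ge1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We compute cohomology with equivariant homogeneous cochains, continuous ones in the case of $G$. Let $1\le j\le d-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $G$]
Let $V$ be a unitary $G$-representation with $V^G=0$, and let $c\colon G^{j+1}\to V$ be a continuous equivariant cocycle. The based simplices of diameter at most $r$ form a compact set, so $c$ is square-integrable in the sense of \S\ref{sec:L2} with $\Lambda=G$. By Theorem~\ref{thm:L2}, it is the coboundary of a continuous equivariant cochain. Hence $H^j_c(G,V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Gamma$]
Let $V$ be a unitary $\Gamma$-representation with $V^\Gamma=0$, and let $c\colon\Gamma^{j+1}\to V$ be an equivariant cocycle. Take $\rho$ from Proposition~\ref{prop:poly} and $h$ from~\eqref{eq:h}. Then $c'=c\circ\rho=c-\delta(c\circ h)$ is a cocycle in the class of $c$. The function $\norm{c(\cdot)}$ is bounded on the simplices of diameter at most $r$, because they fall into finitely many orbits. So there is a constant $C$, depending on $c$, with
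\[ \norm{c'(\sigma)}\le C(2+\diam\sigma)^C. \]

Extend $c'$ to $G^{j+1}$ by $\tilde c=c'\circ q$. This is a $\Gamma$-equivariant Borel cocycle. For $\sigma=(g_0,\dots,g_j)$ and $x\in G$ it satisfies
\[ \norm{\tilde c(x\sigma)}\le C\Bigl(2+\diam\sigma+2\sum_{i=0}^j\ell(xg_i)\Bigr)^C. \]
In particular, $\tilde c$ is bounded on compact sets. Since $m$ is invariant, each function $x\mapsto\ell(xg_i)$ on $\Gamma\bs G$ has the same distribution as $\ell$, and all moments of $\ell$ are finite by Lemma~\ref{lem:cusp}. Hence $\tilde c$ is square-integrable. By Theorem~\ref{thm:L2} with $\Lambda=\Gamma$, there is a $\Gamma$-equivariant map $b\colon G^j\to V$ with $\tilde c=\delta b$ everywhere. Restricting to $\Gamma$, we get $c'=\delta(b|_{\Gamma^j})$. Thus $H^j(\Gamma,V)=0$.
\end{proof}

\end{document}
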